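\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{schur}{The Schur--Zassenhaus Theorem}
\newtheorem*{gallagher}{Gallagher's Extension Theorem}

\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Irr}{{\mathrm{Irr}}}
\newcommand{\Lin}{{\mathrm{Lin}}}
\newcommand{\acd}{\mathrm{acd}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\Al}{\textup{\textsf{A}}}

\begin{document}

\title[Average $p'$-degree and normal $p$-complements]
{Average $p'$-degree and normal $p$-complements\\ without the
classification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Strengthening Thompson's character degree theorem, N.\,N.~Hung proved
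that a finite group has a normal $p$-complement whenever its
irreducible characters of $p'$-degree have average degree less than
$3/2$ for $p=2$, or less than $4/3$ for odd $p$. His proof depends on
the classification of finite simple groups. We give a short
elementary proof, which uses no induction and treats solvable and
nonsolvable groups alike. The same method gives the sharp bound
$2(p+1)/(p+3)$ of M.\,L.~Lewis for odd $p$.
\end{abstract}

\maketitle


\section{Introduction}

Let $G$ be a finite group and $p$ a prime. A well-known theorem of
J.\,G.~Thompson \cite{Thompson} says that $G$ has a nonlinear
irreducible character of degree prime to $p$ unless it has a normal
$p$-complement. Write $\Irr_{p'}(G)$ for the set of irreducible
complex characters of $G$ of degree prime to $p$, and put
\[
\acd_{p'}(G):=\frac{1}{|\Irr_{p'}(G)|}
\sum_{\chi\in\Irr_{p'}(G)}\chi(1).
\]
Thompson's theorem thus produces a normal $p$-complement when
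$\acd_{p'}(G)=1$. N.\,N.~Hung \cite[Theorem~1.1]{Hung} showed that a
much weaker hypothesis is enough, and the purpose of this paper is to
give a short proof of his result.

\begin{theorem}[Hung]\label{theorem-main}
Let $G$ be a finite group and $p$ a prime. Then $G$ has a normal
$p$-complement in each of the following cases:
\begin{enumerate}
\item[(i)] $p=2$ and $\acd_{2'}(G)<3/2$;
\item[(ii)] $p$ is odd and $\acd_{p'}(G)<4/3$.
\end{enumerate}
\end{theorem}

The group $\Al_4$ shows that (i) is sharp. For odd $p$, Hung
predicted that the dihedral group of order $2p$ is extremal, and this
was confirmed by M.\,L.~Lewis \cite[Corollary~1.2]{Lewis}. We obtain
this refinement as well.

\begin{theorem}[Lewis]\label{theorem-sharp}
Let $G$ be a finite group and $p$ an odd prime. If
$\acd_{p'}(G)<2(p+1)/(p+3)$, then $G$ has a normal $p$-complement.
\end{theorem}

Most of the work in Hung's proof goes into showing that $G$ is
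solvable. That step rests on a theorem of G.~Navarro and P.\,H.~Tiep
on characters of simple groups \cite[Theorem~3.3]{Navarro-Tiep}, and
hence on the classification of finite simple groups. Solvable groups
are then handled by induction. Lewis improves the solvable case and
quotes Hung for solvability. We know of no earlier proof of either
theorem that avoids the classification. (The solvability criteria of
\cite{Hung}, and its results on fields of character values, are
neither used nor reproved here.)

The difficulty in passing from Thompson's theorem to an average is
that $G$ may have a great many linear characters, so that one needs
correspondingly many nonlinear ones. We supply them directly.

\begin{theorem}\label{theorem-count}
Let $p$ be a prime and $G$ a finite group with no normal
$p$-complement. Then, for some integer $d>1$ prime to $p$, there are
at least $|G:G'|/d$ irreducible characters of $G$ of degree $d$.
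\end{theorem}

The idea is to use a $p$-complement $K$ of a Sylow $p$-normalizer.
Thompson's theorem is proved by reducing the degree of the regular
character of $\bO^p(G)$ modulo $p$, see \cite[Theorem~12.1 and
Corollary~12.2]{Isaacs1}. We run the same argument with the
permutation character on the cosets of $K$, and find a nonlinear
$\chi\in\Irr_{p'}(G)$ whose restriction to $K$ contains $1_K$. By the
Frattini argument, at most $\chi(1)$ linear characters $\lambda$ of
$G$ then satisfy $\lambda\chi=\chi$, and so the products
$\lambda\chi$ are already numerous enough.

Besides Thompson's argument, we borrow from \cite{Hung} the way in
which a count like Theorem~\ref{theorem-count} is turned into a bound
on the average. Such counts are obtained there for groups of special
shape, see \cite[Proposition~3.2 and the proof of Lemma~11.2]{Hung}.
We also mention that, in $p$-solvable groups, the characters of
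$p'$-degree lying over the principal character of a $p$-complement of
the whole group were studied by P.~Centella and Navarro
\cite{Centella-Navarro}, and results of Thompson type for them appear
in \cite{Grittini,Cabrera}.

We construct $\chi$ in Section~\ref{section-finding} and prove
Theorem~\ref{theorem-count} in Section~\ref{section-bounding}.
Theorem~\ref{theorem-main} follows in
Section~\ref{section-p-nilpotency}. Section~\ref{section-sharp}, which
is not needed for that theorem, contains the one further step required
for Theorem~\ref{theorem-sharp}.


\section{Finding a character of $p'$-degree}\label{section-finding}

Our notation follows \cite{Isaacs1}. In addition, $n_d(G)$ counts the
irreducible characters of $G$ of degree $d$, and $\Lin(G)$ is the
group of linear characters of $G$, so that
$|\Lin(G)|=n_1(G)=|G:G'|$. Recall that $\bO^p(G)$ is the smallest
normal subgroup of $G$ of $p$-power index. It contains every
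$p'$-subgroup of $G$, and it has no nontrivial quotient of $p$-power
order.

We need the following special cases of two textbook theorems, see
\cite[Theorems~3.8 and~3.12]{Isaacs2} and
\cite[Corollary~6.28]{Isaacs1}. Both are elementary; in particular,
the first does not require the odd order theorem.

\begin{schur}
A normal Sylow $p$-subgroup of a finite group $H$ has a complement in
$H$, and any two complements are conjugate in $H$.
\end{schur}

\begin{gallagher}
Let $N$ be a normal subgroup of $p$-power index in a finite group
$G$, and let $\theta\in\Irr(N)$ be $G$-invariant. If $p$ divides
neither $\theta(1)$ nor the order of $\det\theta$, then $\theta$
extends to $G$.
\end{gallagher}

For the rest of the paper we fix a Sylow $p$-subgroup $P$ of $G$ and
a complement $K$ of $P$ in $\bN_G(P)$. Thus $K$ is a $p'$-group and
\[
\bN_G(P)=PK.
\]

\begin{proposition}\label{proposition-chi}
Suppose that $G$ has no normal $p$-complement. Then there is
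$\chi\in\Irr_{p'}(G)$ such that
\begin{enumerate}
\item[(i)] $1_K$ is a constituent of $\chi_K$, and
\item[(ii)] some $p$-element of $G'$ lies outside $\Ker(\chi)$. In
particular, $\chi(1)>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N:=\bO^p(G)$. Then $G=NP$, $K\leq N$, and $N/N'$ is a
$p'$-group. Also $p$ divides $|N|$, as otherwise $N$ would be a normal
$p$-complement.

We first check that the permutation character $(1_K)^N$ is
$P$-invariant. Let $x\in P$. Since $x$ normalizes
$N\cap\bN_G(P)=(N\cap P)K$, both $K$ and $K^x$ are complements of the
normal Sylow $p$-subgroup $N\cap P$ of this group. Hence $K^x$ is
conjugate to $K$ in $N$, and $((1_K)^N)^x=(1_{K^x})^N=(1_K)^N$.

Let $M$ be the subgroup generated by the $p$-elements of $N$. Then
$M\unlhd G$, $p\nmid|N:M|$, and $M\leq N'\leq G'$. Write
\[
(1_K)^N=\alpha+\beta,
\]
where $\alpha$ collects, with their multiplicities, the irreducible
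constituents having $M$ in their kernel. Then $\alpha(1)$ is the
dimension of the space of $M$-fixed vectors in the permutation module.
This is the number of $M$-orbits on the cosets of $K$ in $N$, namely
$|N:KM|$. As $p$ divides $|N:K|$ but not $|N:KM|$, we see that
\[
\beta(1)=|N:K|-|N:KM|\not\equiv 0\pmod p.
\]

Now $\beta$ is $P$-invariant, so $P$ permutes its irreducible
constituents, preserving degrees and multiplicities. Every orbit of
length greater than $1$ contributes a multiple of $p$ to $\beta(1)$.
Therefore $\beta$ has a $P$-invariant irreducible constituent $\theta$
of degree prime to $p$. This $\theta$ is invariant in $G=NP$, and
$\det\theta$ has order prime to $p$ because $N/N'$ is a $p'$-group. So
$\theta$ extends to some $\chi\in\Irr_{p'}(G)$.

By Frobenius reciprocity $1_K$ is a constituent of $\theta_K=\chi_K$,
which is (i). Since $M\nsubseteq\Ker(\theta)$ and $M$ is generated by
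$p$-elements of $G'$, we also have (ii).
\end{proof}


\section{Bounding the number of linear characters}
\label{section-bounding}

The group $\Lin(G)$ acts on $\Irr(G)$ by multiplication, and this
action preserves degrees. Property (i) above forces the orbit of
$\chi$ to be long.

\begin{lemma}\label{lemma-orbit}
Let $\chi\in\Irr_{p'}(G)$, and suppose that $1_K$ is a constituent of
$\chi_K$. Then the $\Lin(G)$-orbit of $\chi$ has length at least
$n_1(G)/\chi(1)$.
\end{lemma}

\begin{proof}
Let $S$ be the stabilizer of $\chi$ in $\Lin(G)$, and let
$\lambda\in S$. Taking determinants in $\lambda\chi=\chi$ gives
$\lambda^{\chi(1)}=1_G$. So $\lambda$ has order prime to $p$, and is
therefore trivial on $G'P$. As $G'P\unlhd G$, the Frattini argument
yields
\[
G=(G'P)\bN_G(P)=(G'P)K.
\]
It follows that the restrictions $\lambda_K$, for $\lambda\in S$, are
pairwise distinct. Each of them is a constituent of
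$\lambda_K\chi_K=\chi_K$, because $1_K$ is a constituent of $\chi_K$.
Hence $|S|\leq\chi(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-count}]
Apply Lemma~\ref{lemma-orbit} to the character $\chi$ of
Proposition~\ref{proposition-chi}, and take $d:=\chi(1)$.
\end{proof}


\section{Average $p'$-degree and $p$-nilpotency}
\label{section-p-nilpotency}

Let $b\leq 2$ be a real number and $d>1$ an integer prime to $p$. The
inequality $\acd_{p'}(G)\geq b$ says that
$\sum_{\psi\in\Irr_{p'}(G)}(\psi(1)-b)\geq 0$, and only the linear
characters can give negative terms in this sum. Consequently,
\begin{equation}\label{equation-criterion}
(d-b)\,n_d(G)\geq(b-1)\,n_1(G)\quad\Longrightarrow\quad
\acd_{p'}(G)\geq b.
\end{equation}
Here is Theorem~\ref{theorem-main} again, in contrapositive form.

\begin{theorem}
Let $p$ be a prime and $G$ a finite group with no normal
$p$-complement. Then $\acd_{p'}(G)\geq 3/2$ if $p=2$, and
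$\acd_{p'}(G)\geq 4/3$ if $p$ is odd.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem-count}, there is $d>1$ prime to $p$ with
$n_d(G)\geq n_1(G)/d$. The number $b:=2d/(d+1)$ satisfies $1<b<2$ and
$d-b=d(b-1)$, so \eqref{equation-criterion} gives
\[
\acd_{p'}(G)\geq\frac{2d}{d+1}.
\]
The right-hand side is at least $4/3$ since $d\geq 2$. If $p=2$, then
$d\geq 3$ and it is at least $3/2$.
\end{proof}


\section{Galois conjugates and the sharp bound}\label{section-sharp}

So far we have used a single $\Lin(G)$-orbit. Counting its Galois
conjugates too gives Theorem~\ref{theorem-sharp}, which we also
restate in contrapositive form.

\begin{theorem}
Let $p$ be an odd prime and $G$ a finite group with no normal
$p$-complement. Then $\acd_{p'}(G)\geq 2(p+1)/(p+3)$.
\end{theorem}

\begin{proof}
Take $\chi$ as in Proposition~\ref{proposition-chi} and put
$d:=\chi(1)\geq 2$. Let $\Gamma$ be the Galois group of the $|G|$th
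cyclotomic field over $\QQ$. Among the characters $\chi^\sigma$ with
$\sigma\in\Gamma$, choose representatives $\chi_1,\ldots,\chi_k$ of
the different $\Lin(G)$-orbits that occur. Each $\chi_i$ has degree
$d$, and its restriction to $K$ contains $1_K$. So by
Lemma~\ref{lemma-orbit},
\[
n_d(G)\geq k\,n_1(G)/d.
\]

We claim that $kd\geq p-1$. By Proposition~\ref{proposition-chi}(ii),
there is a cyclic $p$-subgroup $C\leq G'$ such that $\chi_C$ has a
nonprincipal linear constituent $\mu$. The order of $\mu$ is a
nontrivial power of $p$, so $\mu$ has at least $p-1$ distinct
conjugates $\mu^\sigma$ with $\sigma\in\Gamma$. Each $\mu^\sigma$ is a
constituent of $(\chi^\sigma)_C$, and this restriction equals some
$(\chi_i)_C$ because the linear characters of $G$ are trivial on $C$.
Thus $(\chi_1+\cdots+\chi_k)_C$, which has degree $kd$, has at least
$p-1$ distinct irreducible constituents. This proves the claim.

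Finally, let $b:=2(p+1)/(p+3)$, so that $b<2$ and $b-1=(p-1)/(p+3)$.
Using $k\geq1$, $d\geq 2$ and $kd\geq p-1$, we get
\begin{align*}
(p+3)\,k(d-b)&=k(d-2)(p-1)+4k(d-1)\\
&\geq(d-2)(p-1)+2kd\\
&\geq d(p-1).
\end{align*}
Hence $k(d-b)/d\geq b-1$. It follows that
$(d-b)n_d(G)\geq(b-1)n_1(G)$, and \eqref{equation-criterion} gives
$\acd_{p'}(G)\geq b$.
\end{proof}


\end{document}
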